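\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\w}{\omega}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ax}[1]{\ensuremath{\mathbf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title[Locally Compact Hereditarily Normal Spaces]{Locally Compact
Hereditarily Normal Spaces May All Be Countably Paracompact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nyikos constructed a locally compact, hereditarily normal Dowker space
from $\diamondsuit$. We prove, from the consistency of a supercompact
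cardinal, that there may be no such space of any cardinality. This
follows from a structure theorem for all locally compact hereditarily
normal spaces under MM(S)[S]: each has a $\sigma$-discrete family of
closed perfect pre-images of regular uncountable cardinals such that
every closed set missing them is paracompact. No assumption on
connectedness, tightness, extent or Lindel\"of number is needed.
\end{abstract}

\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D15, 54D20,
54D45, 03E35; Secondary 03E57.}
\footnotetext{Key words and phrases: Dowker space, hereditarily normal,
locally compact, countably paracompact, coherent Souslin tree,
MM(S)[S], P-ideal, manifold.}

\section{The Locally Compact Dowker Problem}

All spaces are Hausdorff. A \emph{Dowker space} is a normal space that
is not countably paracompact or, equivalently, whose product with
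$[0,1]$ is not normal \cite{Dowker}. ZFC provides Dowker spaces
\cite{Rudin}, including a hereditarily normal ($T_5$) one
\cite{Balogh96} and one of size $\aleph_2$ \cite{CR}. The published
locally compact examples use further axioms. Weiss obtained one from
Martin's Axiom and a diamond principle \cite{Weiss}, and Nyikos obtained
a hereditarily normal one from $\diamondsuit$ \cite{Nyikos99}.

In the other direction, Nyikos \cite{Nyikos03,Nyikos04} developed a
structure theory for locally compact $T_5$ spaces under strong axioms,
for spaces that are also, for instance, $\w_1$-compact or of Lindel\"of
number $\aleph_1$. This programme led to the theorem of Dow and Tall
that $T_5$ manifolds of dimension $>1$ may all be metrizable
\cite{DT19}. It also excluded several kinds of Dowker space
\cite{Tall}. The strongest exclusions say that, under MM(S)[S], a
locally compact $T_5$ Dowker space must contain both a copy of $\w_1$
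(Dow and Tall \cite{DT18}) and an uncountable closed discrete set
(Nyikos and Zdomskyy \cite{NZ}). We settle the remaining case.

\begin{theorem}\label{con}
If a supercompact cardinal is consistent, then it is consistent that no
Dowker space embeds in a locally compact hereditarily normal space.
\end{theorem}

Let $S$ be a coherent Souslin tree (see \S2). MM(S) is the forcing
axiom, for $\aleph_1$ dense sets, for posets that preserve stationary
subsets of $\w_1$ and keep $S$ Souslin. It implies PFA(S), its
restriction to proper posets. As usual, a consequence of MM(S)[S] is a
statement true in every extension by $S$ of a model of MM(S), and
similarly for PFA(S)[S].

\begin{theorem}\label{main}
MM(S)[S] implies the following for every locally compact hereditarily
normal space $X$.
\begin{enumerate}
\item $X$ is a topological sum of spaces, each of which is a union of at
most $\aleph_1$ closed countably compact sets.
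\item There is a $\sigma$-discrete family $\mc R$ of closed subspaces,
each a copy of $\w_1$ or a perfect pre-image of a larger regular
cardinal, such that every closed subspace disjoint from $\bigcup\mc R$
is paracompact.
\item Every subspace of $X$ is countably paracompact and collectionwise
Hausdorff.
\end{enumerate}
\end{theorem}

In particular, $X$ is paracompact if and only if it contains no closed
perfect pre-image of a regular uncountable cardinal. This is an analogue
of the Balogh--Rudin theorem on monotonically normal spaces \cite{BR}.
For hereditarily collectionwise Hausdorff, $\w_1$-compact $X$ of
Lindel\"of number $\aleph_1$, Nyikos obtains from PFA a \emph{discrete}
family of copies of $\w_1$ meeting every closed copy of $\w_1$ in a
club. He also shows that $\w_1$-compactness cannot be dropped from that
result \cite{Octants}.

We isolate the consequences of MM(S)[S] that the proof uses.

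\begin{definition}
A \emph{P-ideal} on a set $X$ is an ideal $\mc I$ of countable subsets
of $X$, containing the finite sets, such that any countably many members
of $\mc I$ are contained mod finite ($\subseteq^*$) in a single member.
A set is \emph{orthogonal} to $\mc I$ if it includes no infinite member
of $\mc I$.
\end{definition}

Four of these consequences are known; references are given in \S4.

\begin{quotation}
\ax{LCN}: \emph{Locally compact normal spaces are
$\aleph_1$-collectionwise Hausdorff.}

\smallskip\noindent
\ax{\Sigma^-}: \emph{In a compact countably tight space, every locally
countable subspace of size $\aleph_1$ is $\sigma$-discrete.}

\smallskip\noindent
\ax{PPI}: \emph{Every first countable perfect pre-image of $\w_1$
contains a copy of $\w_1$.}

\smallskip\noindent
\ax{PID}: \emph{If $\mc I$ is a P-ideal on $X$, then either some
uncountable subset of $X$ has all its countable subsets in $\mc I$, or
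$X$ is a countable union of sets orthogonal to $\mc I$.}
\end{quotation}

The fifth, proved in \S2, is a version for arbitrary sets of the
principle $\mathbf P_{22}$ of Eisworth and Nyikos \cite{EN}.

\begin{quotation}
\ax{SPID}: \emph{Let $\mc I$ be a P-ideal on $X$, and let $\kappa>\w_1$
be regular with $X,\mc I\in H(\kappa)$. Let $\mc S$ be a stationary set
of countable elementary submodels of $H(\kappa)$. For each $M\in\mc S$
let $x_M\in X$ belong to no member of $M$ that is orthogonal to $\mc I$.
Then there is $\mc T\subseteq\mc S$ of size $\aleph_1$ such that the
points $x_M$ $(M\in\mc T)$ are distinct, every countable set of them is
in $\mc I$, and every choice function on $\mc T$ is constant on an
uncountable set.}
\end{quotation}

The sixth, proved in \S3, supplies the $\sigma$-discreteness. For
$A\subseteq\w_1\times\w_1$ write $A_j=\{\alpha:(j,\alpha)\in A\}$. Call
$A$ \emph{sparse} if it is countable, each $A_j$ is a closed subset of
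$\w_1\sm(j+1)$, and $\{j<\gamma:\alpha\in A_j\}$ is finite whenever
$\gamma<\alpha<\w_1$.

\begin{quotation}
\ax{FC}: \emph{For every family $\mc A$ of at most $\aleph_1$ sparse
sets there are a club $C\subseteq\w_1$ and $c:\w_1\to\w$ such that, for
each $A\in\mc A$, $c$ is finite-to-one on
$\{j:A_j\cap C\ne\emptyset\}$.}
\end{quotation}

Let \ax{SA} be the conjunction of these six statements.

\begin{theorem}\label{SAthm}
\ax{SA} implies (1), (2) and (3) of Theorem~\ref{main}.
\end{theorem}

We assume \ax{SA} for the rest of this section. By normality, \ax{LCN}
gives a \emph{discrete} open expansion of each closed discrete set of
size $\aleph_1$ in a locally compact normal space. Recall also that, in
a locally compact space, every Lindel\"of set lies in a $\sigma$-compact
open set. The argument for the first lemma is due to Nyikos
\cite{Nyikos03}; see also \cite{Tall}.

\begin{lemma}\label{HL}
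Let $X$ be locally compact and $T_5$.
\begin{enumerate}
\item[(a)] Separable closed subspaces are hereditarily Lindel\"of.
\item[(b)] If $F$ is closed and $A\subseteq X\sm F$ is a countable union
of countably compact sets, then $F\cap\ov A$ is hereditarily
Lindel\"of.
\item[(c)] Lindel\"of subsets have $\sigma$-compact closures.
\end{enumerate}
\end{lemma}

\begin{proof}
A locally compact space of countable spread is hereditarily Lindel\"of.
Indeed, its one-point compactification has countable spread and so is
countably tight, and then \ax{\Sigma^-} forbids a right-separated
subspace of type $\w_1$. So for (a) and (b) it is enough to exclude a
discrete subspace $D$ of size $\aleph_1$.

Such a $D$ is closed in the open subspace $U=X\sm(\ov D\sm D)$, and so
has an open expansion that is discrete in $U$. This is impossible if $X$
is separable, which proves (a). If $D\subseteq F\cap\ov A$, then
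$A\subseteq U$ and each member of the expansion meets $A$. But a
countably compact subset of $U$ meets only finitely many members. This
proves (b). For (c), enlarge the given set to a $\sigma$-compact open
set $A$ and apply (b) with $F=X\sm A$.
\end{proof}

Given $X$, let $\mc K$ be the family of closed countably compact subsets
and $\mc D$ the family of countable closed discrete subsets. For any set
$N$ put
\[ Y(N)=\bigcup(\mc K\cap N). \]
Compact sets are too small to give a decomposition of $X$ into clopen
pieces, as $\w_1$ shows. The next lemma is the reason for using $\mc K$.

\begin{lemma}\label{closed}
Let $X$ be locally compact and normal, and suppose that countable sets
have $\sigma$-compact closures. Then $\mc D$ is a P-ideal. Moreover, for
large regular $\kappa$ there is $f:[H(\kappa)]^{<\w}\to H(\kappa)$ such
that $Y(N)$ is closed whenever $N\prec H(\kappa)$ is closed under $f$.
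\end{lemma}

\begin{proof}
Given $d_n\in\mc D$, choose increasing compact sets $H_n$ whose
interiors cover the closure of $\bigcup_nd_n$. Then
$\bigcup_n(d_n\sm H_n)\in\mc D$, so $\mc D$ is a P-ideal. If $A$ is
orthogonal to $\mc D$, then $\ov A\in\mc K$. Otherwise, by normality, an
infinite discrete family of open sets would meet $A$.

Let $\mc S$ be the set of countable $M\prec H(\kappa)$ containing $X$
and its topology for which there is $x_M\in\ov{Y(M)}\sm Y(M)$. By the
last remark, $x_M$ lies in no member of $M$ orthogonal to $\mc D$.
Suppose that $\mc S$ is stationary, and take $\mc T$ from \ax{SPID}.
Every compact set contains only finitely many $x_M$ with $M\in\mc T$, so
these points have a discrete open expansion $\{V_M:M\in\mc T\}$. Choose
$K_M\in\mc K\cap M$ meeting $V_M$. A single $K$ is chosen uncountably
often, contrary to its countable compactness. Hence there is $f$ such
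that every countable $M\prec H(\kappa)$ closed under $f$ contains $X$
and its topology and has $Y(M)$ closed.

Now let $N\prec H(\kappa)$ be closed under $f$, and suppose that
$x\in\ov{Y(N)}\sm Y(N)$. For each $K\in\mc K\cap N$ choose a compact
neighborhood $H_K$ of $x$ missing $K$. For each finite
$\mc F\subseteq\mc K\cap N$ choose a member of $\mc K\cap N$ meeting
$\bigcap_{K\in\mc F}H_K$. Let $M\prec N$ be countable and closed under
$f$ and under these last choices. The compact sets $H_K\cap Y(M)$, for
$K\in\mc K\cap M$, have the finite intersection property. A point common
to all of them lies in $Y(M)$ but in no member of $\mc K\cap M$, which
is absurd.
\end{proof}

Fix such $\kappa$ and $f$, and call $N$ \emph{suitable} if
$N\prec H(\kappa)$ and $N$ is closed under $f$. For a cardinal $\mu$,
call a set \emph{$\mu$-covered} if it is covered by the interiors of at
most $\mu$ members of $\mc K$.

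\begin{lemma}\label{sum}
Let $X$ be as in Lemma~\ref{closed} and $\mu\in\{\aleph_0,\aleph_1\}$.
If every member of $\mc K$ is $\mu$-covered, then $X$ is a topological
sum of $\mu$-covered spaces.
\end{lemma}

\begin{proof}
If $N$ is suitable and $\mu\subseteq N$, then by elementarity each
$K\in\mc K\cap N$ is covered by interiors of members of $\mc K\cap N$.
So $Y(N)$ is clopen. We show by induction on $|N|$ that it is a sum of
$\mu$-covered spaces. This is clear if $|N|=\mu$. Otherwise $N$ is the
union of a continuous increasing chain of smaller suitable sets
$N_\delta\supseteq\mu$, and $Y(N)$ is the sum of $Y(N_0)$ and the clopen
sets $Y(N_{\delta+1})\sm Y(N_\delta)$. The induction hypothesis applies,
since clopen subspaces of $\mu$-covered spaces are $\mu$-covered.
Finally take $N=H(\kappa)$.
\end{proof}

\begin{corollary}\label{para}
A locally compact normal space whose separable closed subspaces are
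Lindel\"of is paracompact if and only if its closed countably compact
subspaces are compact.
\end{corollary}

\begin{proof}
If they are, Lemma~\ref{sum} with $\mu=\aleph_0$ makes the space a sum
of $\sigma$-compact spaces. The converse is standard.
\end{proof}

From now on $X$ is locally compact and $T_5$, so the preceding results
apply to $X$ and to its open and closed subspaces. We turn to the
non-compact members of $\mc K$. By Lemma~\ref{HL}(c), if $K\in\mc K$ and
$U$ is $\sigma$-compact, then $K\cap\ov U$ is compact. The next lemma is
a relative of Nyikos' crowding theorems \cite{Nyikos03,Nyikos04}.

\begin{lemma}\label{crowd}
If $W_n\in\mc K$ $(n<\w)$ have pairwise compact intersections, then
there is a $\sigma$-compact open $U$ such that $\{W_n\sm U:n<\w\}$ is a
discrete family.
\end{lemma}

\begin{proof}
After removing a $\sigma$-compact open set, we may assume that the $W_n$
are disjoint. Let $F$ be the closed set of points at which the family is
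not locally finite. Each $F\cap W_n$ lies in
$W_n\cap\ov{\bigcup_{m\ne n}W_m}$, and so is Lindel\"of by
Lemma~\ref{HL}(b). Let $U'$ be a $\sigma$-compact open set containing
all the sets $F\cap W_n$. The closed set $F\sm U'$ misses $\bigcup_nW_n$
and lies in its closure, so it too is Lindel\"of. Thus $F$ is
Lindel\"of, and any $\sigma$-compact open $U\supseteq F$ works.
\end{proof}

\begin{definition}
A \emph{ray} is a non-compact member of $\mc K$ that does not contain
two disjoint closed non-compact sets. Two rays are \emph{equivalent} if
their intersection is non-compact.
\end{definition}

Two closed non-compact subsets of a ray have non-compact intersection,
since otherwise we could remove a relatively compact open neighborhood
of the intersection. So this is an equivalence relation, and a closed
non-compact subset of a ray is an equivalent ray.

By Lemma~\ref{crowd}, no $K\in\mc K$ contains infinitely many closed
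non-compact sets with pairwise compact intersections. This has two
consequences, which we use freely.
\begin{itemize}
\item Every non-compact $K\in\mc K$ contains a ray; otherwise repeated
splitting would give an infinite disjoint family of closed non-compact
subsets.
\item Each $K\in\mc K$ has non-compact intersection with rays from only
finitely many equivalence classes.
\end{itemize}

The \emph{length} of a ray $W$ is the least cardinal $\lambda$ such that
some union of $\lambda$ compact subsets of $W$ has non-compact closure.
It is uncountable by Lemma~\ref{HL}(c).

\begin{lemma}\label{length}
The length $\lambda$ of a ray $W$ is regular, $W$ is a union of
$\lambda$ compact sets, and $W$ contains a closed perfect pre-image of
$\lambda$. If $\lambda=\w_1$, then $W$ contains a closed copy of $\w_1$.
\end{lemma}

\begin{proof}
Work inside $W$. By the minimality of $\lambda$, any $\lambda$ compact
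sets are covered by a continuous increasing chain of open sets
$U_\alpha$ $(\alpha<\lambda)$ with $U_0=\emptyset$, $\ov{U_\alpha}$
compact and $\ov{U_\alpha}\subseteq U_{\alpha+1}$. So we can arrange
that $U=\bigcup_\alpha U_\alpha$ has non-compact closure. Since $U$ is a
union of $\operatorname{cf}\lambda$ compact sets, $\lambda$ is regular.
Hence $U$ is countably compact, and $\ov U\sm U$ is compact by
Lemma~\ref{HL}(b). Removing from $\ov U$ a relatively compact open
neighborhood of $\ov U\sm U$ leaves a closed non-compact subset of $U$.
As $W$ is a ray, $W\sm U$ is compact. So $W$ is a union of $\lambda$
compact sets, and we may choose the chain again, strictly increasing and
with $U=W$.

Let $\Lambda$ be the set of non-zero limit ordinals below $\lambda$; it
is homeomorphic to $\lambda$. For $\alpha\in\Lambda$ the set
$B_\alpha=\ov{U_\alpha}\sm U_\alpha$ is non-empty. The union
$B=\bigcup_{\alpha\in\Lambda}B_\alpha$ is closed, because its complement
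is the union of the open sets
$U_{\alpha+\w}\sm\ov{U_\alpha}$ for $\alpha\in\Lambda\cup\{0\}$. For
$\alpha\in\Lambda$ the set $B\cap\ov{U_\alpha}=B\cap U_{\alpha+1}$ is
compact and open in $B$. So the map sending $B_\alpha$ to $\alpha$ is a
perfect map of $B$ onto $\Lambda$.

If $\lambda=\w_1$, each $B_\alpha$ is hereditarily Lindel\"of by
Lemma~\ref{HL}(b). Then so is each compact set $B\cap\ov{U_\alpha}$, and
$B$ is first countable. By \ax{PPI}, $B$ contains a copy of $\w_1$. The
copy is closed, since it is countably compact and $B$ is first
countable.
\end{proof}

It follows that equivalent rays have the same length. Call a ray
\emph{short} if its length is $\w_1$, and \emph{long} otherwise. The
next lemma is what confines the problem to size $\aleph_1$. Its first
claim adapts Todorcevic's use of \ax{PID} on gaps \cite{To00}.

\begin{lemma}\label{nbhd}
Every long ray $W$ lies in the interior of a member of $\mc K$.
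\end{lemma}

\begin{proof}
Let $\mc C$ be the ideal of countable $c\subseteq X$ such that $c\sm O$
is finite for every open $O\supseteq W$. Let $c\in\mc C$. For
$d\in\mc D$, taking $O=X\sm(d\sm W)$ shows that $c\cap d$ is finite. The
set $\ov c\cap W$ is compact. If $H$ is a neighborhood of it, taking
$O=\inte H\cup(X\sm\ov c)$ shows that $c\sm H$ is finite.

Also, $\mc C$ is a P-ideal. Given $c_n\in\mc C$, the space
$Z=\ov{\bigcup_nc_n}$ is hereditarily Lindel\"of. So the compact set
$Z\cap W$ has a decreasing neighborhood base $\{G_n:n<\w\}$ in $Z$. Then
$\bigcup_n(c_n\cap G_n)$ is in $\mc C$ and almost contains each $c_n$.

Below, \emph{cofinal} means cofinal in $(\mc D,\subseteq^*)$. As $\mc D$
is a P-ideal, if a countable union of families is cofinal then one of
them is cofinal.

\begin{claim}
There is a cofinal $\mc D^*\subseteq\mc D$ such that
$\sup\{|c\cap d|:d\in\mc D^*\}$ is finite for every $c\in\mc C$.
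\end{claim}

Let $\mc J$ consist of the countable $a\subseteq\mc D$ for which there
is a witness $c\in\mc C$ such that $\{d\in a:|c\cap d|\le m\}$ is finite
for every $m$. Any member of $\mc C$ almost containing a witness is a
witness. So given $a_n\in\mc J$, one $c$ is a witness for all of them,
and also for $\bigcup_n\{d\in a_n:|c\cap d|>n\}$. Thus $\mc J$ is a
P-ideal on $\mc D$.

Suppose that $d_\xi$ $(\xi<\w_1)$ are distinct and that, for each
$\alpha<\w_1$, the set $\{d_\xi:\xi<\alpha\}$ has a witness $c_\alpha$.
Since $W$ is long, some compact $H$ is a neighborhood of all the sets
$\ov{c_\alpha}\cap W$. Each $H\cap d_\xi$ is finite, so there are $m$
and $\alpha$ with $|H\cap d_\xi|=m$ for infinitely many $\xi<\alpha$.
For these $\xi$ we have $|c_\alpha\cap d_\xi|\le m+|c_\alpha\sm H|$, a
contradiction. By \ax{PID}, $\mc D$ is therefore a countable union of
sets orthogonal to $\mc J$. Let $\mc D^*$ be a cofinal one.

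\begin{claim}
There is $F\subseteq X$ that is orthogonal to $\mc C$ and almost
contains every member of $\mc D$.
\end{claim}

Call a finite $t\subseteq X$ \emph{good} if
$\{d\in\mc D^*:t\subseteq d\}$ is cofinal. For good $t$ let $F_t$ be the
set of $x\notin t$ such that $t\cup\{x\}$ is good. Fix $d_0\in\mc D$.
The family of $d\in\mc D^*$ with $t\subseteq d$ and $d_0\subseteq^*d$ is
cofinal. So for some finite $e$, cofinally many of its members satisfy
$d_0\sm d=e$. Then $d_0\sm(e\cup t)\subseteq F_t$. It remains to find a
good $t$ with $F_t$ orthogonal to $\mc C$.

If there is none, choose an infinite $c_t\in\mc C$ inside $F_t$ for each
good $t$. Let $R$ be a countable family of good sets, containing
$\emptyset$, such that $t\cup\{x\}\in R$ whenever $t\in R$ and
$x\in c_t$. Let $c\in\mc C$ almost contain $c_t$ for all $t\in R$. By
induction, $c$ includes members of $R$ of every finite size. Each of
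these lies inside a member of $\mc D^*$, contrary to Claim~1.

\begin{claim}
$\ov F\cap W$ is compact.
\end{claim}

If not, choose relatively compact open sets $U_n$ with
$\ov{U_n}\subseteq U_{n+1}$, and points
$z_n\in\ov F\cap W\cap(U_{n+1}\sm U_n)$. Put $U=\bigcup_nU_n$, and let
$z\in W$ be an accumulation point of the $z_n$. Then
$z\in\ov{F\cap U}\sm U$. The set $\ov U\sm U$ is hereditarily Lindel\"of
and is a $G_\delta$ in $\ov U$. So $z$ is a $G_\delta$ point of the
locally compact space $\ov U$, and has countable character there. Hence
a sequence from $F\cap U$ converges to $z$. Its range is an infinite
member of $\mc C$, contrary to Claim~2.

\smallskip
Let $H$ be a compact neighborhood of $\ov F\cap W$. By normality,
$W\sm\inte H$ has a closed neighborhood $O$ missing $\ov F$. By Claim~2,
$O$ contains no infinite member of $\mc D$. So $O\cup H\in\mc K$, and it
is a neighborhood of $W$.
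\end{proof}

\begin{lemma}\label{pieces}
$X$ is a topological sum of $\aleph_1$-covered spaces. If $X$ itself is
$\aleph_1$-covered, then it has at most $\aleph_1$ classes of rays.
\end{lemma}

\begin{proof}
Every ray is $\aleph_1$-covered, by Lemmas \ref{length} and \ref{nbhd}.
Given $K\in\mc K$, take finitely many rays representing all the classes
of rays in $K$. Cover them by the interiors of $\aleph_1$ members of
$\mc K$. What remains of $K$ contains no ray, and so is compact. Thus
$K$ is $\aleph_1$-covered, and Lemma~\ref{sum} gives the first
assertion.

Now let $X$ be $\aleph_1$-covered. Choose a continuous increasing chain
of countable suitable sets $M_\alpha$ $(\alpha<\w_1)$, with union $N$,
such that the open sets
$G_\alpha=\bigcup\{\inte K:K\in\mc K\cap M_\alpha\}$ cover $X$. It
suffices to show that every ray $W$ has non-compact intersection with
some member of $\mc K\cap N$. Suppose that $W$ does not. Then each
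$W\cap Y(M_\alpha)$ is $\sigma$-compact, and it is closed by
Lemma~\ref{closed}. So it is compact.

Let $\alpha$ be a limit. If $W\cap G_\alpha$ is closed, then it is
compact, and so equals $W\cap G_\beta$ for some $\beta<\alpha$.
Otherwise there is a point of $W\cap Y(M_\alpha)$ outside $G_\alpha$,
and it lies in some $K\in\mc K\cap M_\beta$ with $\beta<\alpha$. Press
down. If the first case holds stationarily often, then $W$ is compact.
If the second does, then a single $K\in\mc K\cap N$ has
$W\cap K\not\subseteq G_\alpha$ for unboundedly many $\alpha$, although
$W\cap K$ is compact. Both are contradictions.
\end{proof}

\begin{lemma}\label{discrete}
There is a $\sigma$-discrete family of rays containing one ray from each
class.
\end{lemma}

\begin{proof}
A ray meets only finitely many summands of a topological sum. So by
Lemma~\ref{pieces} we may assume that $X$ is covered by the interiors of
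sets $K_\xi\in\mc K$ $(\xi<\w_1)$, and has at most $\aleph_1$ classes.

Choose one ray from each long class. For a chosen $W$, consider its
intersections with the other chosen rays, and those sets $W\cap K_\xi$
that are compact. Their union has compact closure, since $W$ is long.
Remove from $W$ a relatively compact open neighborhood of that closure.
The resulting rays are disjoint, and each $K_\xi$ meets only finitely
many of them. So they form a discrete family.

We may assume that there are $\aleph_1$ short classes. Represent them by
closed copies $W_j=\{w_j(\alpha):\alpha<\w_1\}$ of $\w_1$, for $j<\w_1$,
where $w_j$ is a homeomorphism. By deleting initial segments and
re-indexing, arrange that $W_j$ misses $W_i$ for $i<j$, and misses each
$K_\xi$ with $\xi<j$ for which $W_j\cap K_\xi$ is compact. By
Lemma~\ref{crowd}, for each $\gamma<\w_1$ there is $\beta(\gamma)<\w_1$
such that the tails $\{w_j(\alpha):\alpha\ge\beta(\gamma)\}$, for
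$j<\gamma$, form a discrete family. Let $C_0$ be a club of limit
ordinals closed under $\beta$, and put
\[
A^\xi=\{(j,\alpha): j<\alpha\in C_0,\ w_j(\alpha)\in K_\xi,\
W_j\cap K_\xi\text{ is compact}\}.
\]
Only $j\le\xi$ occur, and each $A^\xi_j$ is compact. If
$\gamma<\alpha\in C_0$, the points $w_j(\alpha)$ for $j<\gamma$ form a
closed discrete set, so only finitely many are in $K_\xi$. Thus $A^\xi$
is sparse.

Apply \ax{FC} to obtain $C$ and $c$, and let
$W'_j=\{w_j(\alpha):j<\alpha\in C\cap C_0\}$. This is a closed copy of
$\w_1$ equivalent to $W_j$. If $K_\xi$ meets $W_j'$, then either
$W_j\cap K_\xi$ is non-compact, which happens for finitely many $j$, or
$A^\xi_j\cap C\neq\emptyset$. Hence, for each $k$, every $K_\xi$ meets
only finitely many members of $\{W'_j:c(j)=k\}$. This family is
therefore discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SAthm}]
Part (1) is contained in Lemma~\ref{pieces}. For (2), take the family
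from Lemma~\ref{discrete} and shrink its members by Lemma~\ref{length}.
Call the result $\mc R$. Every ray meets $\bigcup\mc R$. So in a closed
set missing $\bigcup\mc R$ all closed countably compact subsets are
compact, and Corollary~\ref{para} applies.

The two properties in (3) hold for all subspaces if they hold for all
open subspaces. Open subspaces are again locally compact and $T_5$, so
we need only consider $X$. Closed discrete subsets of the summands in
(1) have size at most $\aleph_1$. So \ax{LCN} makes $X$ collectionwise
Hausdorff.

Recall that a normal space is countably paracompact if and only if, for
every increasing open cover $\{O_n:n<\w\}$, it is a countable union of
closed sets each lying in some $O_n$. Fix such a cover of $X$, and write
$\mc R=\bigcup_k\mc R_k$ with each $\mc R_k$ discrete. The set
$H_{k,n}=\bigcup\{W\in\mc R_k:W\subseteq O_n\}$ is closed. Choose an
open $G_{k,n}$ with
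$H_{k,n}\subseteq G_{k,n}\subseteq\ov{G_{k,n}}\subseteq O_n$. By
countable compactness, each ray lies in some $O_n$. So the closed set
$X\sm\bigcup_{k,n}G_{k,n}$ misses $\bigcup\mc R$ and is paracompact. It
is therefore a countable union of closed sets each lying in some $O_n$.
Together with the sets $\ov{G_{k,n}}$, these cover $X$.
\end{proof}

If $X$ is first countable, then all rays are short, and $\mc R$ consists
of copies of $\w_1$. Indeed, a long ray would contain a perfect
pre-image of $\w_1$, and this would be closed, non-compact and a union
of $\aleph_1$ compact sets. From this we can recover the manifold
theorem of \cite{DT19}, though under our stronger hypothesis.

\begin{corollary}[Dow--Tall]
Hereditarily normal manifolds of dimension $>1$ are metrizable.
\end{corollary}

\begin{proof}
Let $X$ be a connected such manifold. Take a countable
$M\prec H(\theta)$ containing $X$, with $\theta$ so large that
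Lemma~\ref{closed} applies to $M$ for every open subspace in $M$. Let
$U$ be the union of the relatively compact open sets in $M$, and let
$x\in\ov U\sm U$. Then $x\in K$ for some $K\in\mc K\cap M$. Choose
closed copies $W_1,\dots,W_n\in M$ of $\w_1$ representing the classes of
rays in $K$.

Suppose that $x\in X'=X\sm\bigcup_iW_i$. For each relatively compact
open $V\in M$, the set $V\cap X'$ is $\sigma$-compact. So $U\cap X'$ is
covered by compact subsets of $X'$ that belong to $M$. By
Lemma~\ref{closed} for $X'$, the point $x$ lies in a countably compact
$K'\subseteq X'$ with $K'\in M$. By first countability $K'$ is closed in
$X$. Now $K\cap K'$ contains no ray, so it is compact. This puts $x$ in
$U$, a contradiction.

Thus the Lindel\"of set $\ov U\sm U$ is covered by countably many closed
copies of $\w_1$, and so is countable. A countable closed set cannot
disconnect $X$. Hence $X=\ov U$ is Lindel\"of, and so metrizable.
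\end{proof}

\section{On \ax{SPID}}

In this section and the next, $V$ is the ground model and $g$ is an
$S$-generic branch. We take $S$ to be a Souslin subtree of $\w^{<\w_1}$
that is closed under finite modifications, and in which any two nodes of
the same level differ at only finitely many places. Longer nodes are
stronger conditions. Write $o(s)$ for the level of $s$, and
$\delta_M=M\cap\w_1$ for the \emph{height} of a countable model $M$.

For $t\in S$, let $t\oplus g$ be the branch that follows $t$ below
$o(t)$ and agrees with $g$ from there on. It is generic, and
$V[t\oplus g]=V[g]$. Forcing with $S$ is ccc and adds no countable
subsets of $V$. If $M\prec H(\kappa)$ is countable and $S\in M$, then
$M[g]\prec H(\kappa)^{V[g]}$ and $M[g]\cap V=M$. Also
$M[t\oplus g]=M[g]$ for $t\in M$.

We use the following form of Miyamoto's criterion \cite{Mi93}.

\begin{lemma}\label{crit}
Let $M^*\prec H(\chi)$ be countable, with $\chi$ large and $S,P\in M^*$,
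and let $p^+\in P$. Suppose that the following holds in every $V[g]$:
\begin{itemize}
\item[$(*)$] whenever $D\in M^*[g]$, $D\subseteq P$, $r\in D$ and
$r\le p^+$, some $q\in D\cap M^*$ is compatible with $r$.
\end{itemize}
Then $p^+$ is $(M^*,P)$-generic, and it forces that every maximal
antichain of $S$ with a name in $M^*$ is countable.
\end{lemma}

\begin{proof}
For genericity apply $(*)$ to the dense open sets in $M^*$. Let
$\dot A\in M^*$ name a maximal antichain, let $s$ have level
$\delta_{M^*}$, and let $r\le p^+$. Extending $r$, choose $s'\supseteq s$
such that $r$ forces $s'$ to extend a member of $\dot A$. Take
$g\ni s'$. Apply $(*)$ to the set of $q$ that force, for some $t\in g$,
that $t$ extends a member of $\dot A$. We obtain $q\in M^*$ compatible
with $r$. By elementarity it has a witness $t\in g\cap M^*$, and then
$t\subseteq s$. So $p^+$ forces that every node of level $\delta_{M^*}$
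extends a member of $\dot A$.
\end{proof}

Our two posets have the same side conditions. A \emph{frame} is a pair
$(\mc M,I)$ where
\begin{itemize}
\item $\mc M$ is a finite $\in$-chain of countable elementary submodels
of $H(\kappa)$, each containing $S$;
\item $I$ is a finite set of intervals $(a,b]$ with $a<b<\w_1$, none of
which contains the height of a member of $\mc M$.
\end{itemize}
If $M\in\mc M$, each interval in $I$ either belongs to $M$ or lies above
$\delta_M$. Consequently, if $(\mc M',I')\in M$ is a frame with
$\mc M\cap M\subseteq\mc M'$ and $I\cap M\subseteq I'$, then
$(\mc M\cup\mc M',I\cup I')$ is a frame.

Both proofs also use a standard device of Todorcevic's side condition
method. Let $Q$ be a set of $n$-tuples, and for each $i<n$ let a notion
of \emph{$i$-small} set be given. Call an $n$-tuple \emph{viable} if it
is in $Q$. By downward recursion, call an $i$-tuple $\sigma$ viable if
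$\{y:\sigma^\frown y\text{ is viable}\}$ is not $i$-small. Downward
induction gives the following.
\begin{itemize}
\item[$(\dagger)$] Let $(y_0,\dots,y_{n-1})\in Q$. Suppose that for each
$i<n$ some elementary submodel contains $Q$, $y_0,\dots,y_{i-1}$ and the
parameters defining the notions of smallness, but contains no $i$-small
set having $y_i$ as an element. Then the empty tuple is viable.
\end{itemize}

The poset in the next proof is modelled on those used for \ax{PID} in
\cite{ToS} and for $\mathbf P_{22}$ in \cite[\S2]{DT19}.

\begin{proposition}\label{spid}
If MM(S) holds, then $S$ forces \ax{SPID}.
\end{proposition}

\begin{proof}
Let $s^*$ force that $\dot{\mc I}$, $\dot{\mc S}$ and $M\mapsto\dot x_M$
satisfy the hypotheses for a given $\kappa$. We may assume that the
underlying set is an ordinal $\lambda<\kappa$ and that
$\dot{\mc I}\in H(\kappa)$. It suffices to find an extension of $s^*$
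forcing the conclusion.

Let $\mc S_0$ be the set of countable $M\prec H(\kappa)$ containing $S$,
$s^*$ and $\dot{\mc I}$ such that some extension of $s^*$ forces
$M[\dot g]\in\dot{\mc S}$. In $V[g]$, club many countable elementary
submodels of $H(\kappa)^{V[g]}$ have the form $M[g]$ with $M$ in any
prescribed club from $V$. So $\mc S_0$ is stationary. For $M\in\mc S_0$
choose $s_M\supseteq s^*$ with $o(s_M)\ge\delta_M$, a point
$x_M\in\lambda$, and a countable $a_M\subseteq\lambda$, such that $s_M$
forces
\[
M[\dot g]\in\dot{\mc S},\quad \dot x_{M[\dot g]}=x_M,\quad
a_M\in\dot{\mc I},\quad
b\subseteq^*a_M\text{ for all }b\in\dot{\mc I}\cap M[\dot g].
\]

MM(S) implies that the non-stationary ideal on $\w_1$ is
$\aleph_2$-saturated \cite[\S3]{DT18}. It follows, as in \cite{FJ}, that
there is a stationary $T\subseteq\w_1$ such that
$\{M\in\mc S_0:\delta_M\in T'\}$ is stationary for every stationary
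$T'\subseteq T$. To see this, take a maximal antichain of stationary
sets $T'$ for which that family is non-stationary. It has size at most
$\aleph_1$. By pressing down, the family is non-stationary for its
diagonal union as well, and we let $T$ be the complement of that union.
Shrinking $T$, we may assume that it is co-stationary.

Let $\mathfrak A$ be $(H(\kappa),\in)$ with constants for $S$, $s^*$,
$\dot{\mc I}$ and $T$, and a predicate for the map
$M\mapsto(s_M,x_M,a_M)$. Let $\mc E$ be the set of countable elementary
submodels of $\mathfrak A$. Call $M\in\mc E$ \emph{plain} if
$\delta_M\notin T$. Call it \emph{marked} if $\delta_M\in T$,
$M\in\mc S_0$ and $M\prec(\mathfrak A,\mc E)$.

Let $P$ consist of the frames $p=(\mc M_p,I_p)$ whose models are all
plain or marked. Put $q\le p$ if
\begin{enumerate}
\item $\mc M_q\supseteq\mc M_p$ and $I_q\supseteq I_p$;
\item $x_M\in a_{M'}$ whenever $M\in\mc M_q\sm\mc M_p$ and
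$M'\in\mc M_p$ are marked, $M\in M'$ and $s_M\subseteq s_{M'}$.
\end{enumerate}

\begin{claim}\label{generic}
Let $M^*\prec H(\chi)$ be countable and contain all the objects above.
Suppose that $M_0=M^*\cap H(\kappa)$ is plain or marked, and that
$p\in P\cap M^*$. Then $p^+=(\mc M_p\cup\{M_0\},I_p)$ extends $p$ and
satisfies $(*)$.
\end{claim}

Clearly $p^+\le p$. Work in $V[g]$, with $D$ and $r$ as in $(*)$. Put
$\delta=\delta_{M_0}$, and let $M_0\in\dots\in M_n$ be the models of $r$
outside $M_0$. For marked $M_i$ write $s_i,x_i,a_i$ for its data. By
coherence there is $\gamma$ with $o(s^*)<\gamma<\delta$ such that all
these $s_i$ agree with $g$ on $[\gamma,\delta)$. Put
\[
t_i=s_i\rest\gamma,\qquad g_i=t_i\oplus g,\qquad
J=\{i:M_i\text{ is marked and }s_i\in g_i\},
\]
and let $\mc I_i$ be the interpretation of $\dot{\mc I}$ by $g_i$. Note
that $s_i\rest\delta\in g_i$ and $\mc I_i\in M_0[g]$.

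Say that $q\in D$ is a \emph{copy} of $r$ if
\begin{itemize}
\item $I_q\supseteq I_r\cap M_0$, and $\mc M_q$ consists of
$\mc M_r\cap M_0$ followed by models $M^q_0\in\dots\in M^q_n$ of height
greater than $\gamma$;
\item $M^q_i$ is marked exactly when $M_i$ is; in that case its node
$s^q_i$ extends $t_i$, and $s_i^q\in g_i$ exactly when $i\in J$.
\end{itemize}
The set of copies belongs to $M^*[g]$ and contains $r$. Write $x_i^q$
for the point attached to $M_i^q$, and let $Q$ be the set of tuples
$(x^q_i)_{i\in J}$ arising from copies. Then
$Q\in M^*[g]\cap H(\kappa)^{V[g]}=M_0[g]$.

At coordinate $i\in J$, let small mean orthogonal to $\mc I_i$. Since
$s_i\in g_i$, the point $x_i$ lies in no small set belonging to
$M_i[g_i]=M_i[g]$. The earlier points of the tuple belong to $M_i$. By
$(\dagger)$, the empty tuple is viable.

We build a member of $Q\cap M^*$ one coordinate at a time, keeping it
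viable. At coordinate $i$, the set of viable continuations belongs to
$M^*[g]$ and is not orthogonal to $\mc I_i$. So it includes an infinite
$b\in\mc I_i\cap M^*[g]$. This $b$ is in $V$, hence in $M_0$. By
elementarity, some node of $g_i$ of level below $\delta$ forces
$b\in\dot{\mc I}$. If $M_k$ is marked and $t_k=t_i$, then $s_k$ extends
that node, and so $b\subseteq^*a_k$. Choose the next coordinate in $b$
and in all these finitely many sets $a_k$.

By elementarity, the finished tuple comes from a copy $q\in M^*$. The
union of $q$ and $r$ is a frame. It extends $q$, as the added models lie
above those of $q$. To see that it extends $r$, suppose that $M^q_i$ and
$M_k$ are marked and $s^q_i\subseteq s_k$. Since
$\gamma<o(s^q_i)<\delta$, we get $t_i=t_k$ and $s^q_i\in g_k=g_i$. So
$i\in J$, and we chose $x^q_i\in a_k$. This proves the claim.

\smallskip
Every stationary subset of $\w_1$ contains the height of some $M^*$ as
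in Claim~\ref{generic}, with $M^*$ containing any prescribed parameters.
Outside $T$ this is clear, and inside $T$ it follows from the choice of
$T$. By Lemma~\ref{crit}, $P$ preserves stationary subsets of $\w_1$ and
keeps $S$ Souslin.

Fix an enumeration in type $\w$ of each marked model. For
$0<\alpha<\w_1$ and $m<\w$, the conditions with each of the following
properties are dense.
\begin{enumerate}
\item[(i)] Some model has height greater than $\alpha$.
\item[(ii)] Either $\alpha$ is the height of a model, or it lies in one
of the intervals.
\item[(iii)] Property (ii) holds, and if a marked model $M$ has height
$\alpha$, then its $m$th element lies in an earlier model.
\end{enumerate}
For (i), add a plain model on top. For (ii), add an interval
$(a,\alpha]$ if $\alpha$ is not a height. For (iii), use
$M\prec(\mathfrak A,\mc E)$ to find a plain $M'\in M$ containing the
given element and all models and intervals of the condition that belong
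to $M$. Adding $M'$ gives an extension, because clause (2) says nothing
about plain models.

Let $G$ be a filter meeting these sets, given by MM(S). The set $C$ of
heights of its models is unbounded. It is closed, because it is the
complement of a union of open sets. Write $M_\delta$ for the model of
height $\delta\in C$. For $\delta\in C\cap T$, this model is marked and
equals $\bigcup_{\alpha\in C\cap\delta}M_\alpha$.

Let $\dot E$ name $\{\delta\in C\cap T:s_{M_\delta}\in\dot g\}$. Some
extension of $s^*$ forces that $\dot E$ is stationary. Otherwise, as $S$
is ccc, $s^*$ would force $\dot E$ to miss a ground model club $C'$. But
for $\delta\in C\cap C'\cap T$, the node $s_{M_\delta}$ forces
$\delta\in\dot E$.

Let $g$ contain such an extension, and put
$\mc T=\{M_\delta[g]:\delta\in E\}$. If $\alpha<\delta$ are in $E$, then
$x_{M_\alpha}\in M_\delta$. On the other hand
$x_{M_\delta}\notin M_\delta$, since singletons are orthogonal to
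$\mc I$. So the points are distinct. Also
$s_{M_\alpha}\subseteq s_{M_\delta}$. Clause (2), applied to a member of
$G$ containing $M_\delta$, gives
\[
\{x_{M_\alpha}:\alpha\in E\cap\delta\}\subseteq^*a_{M_\delta}\in\mc I .
\]
So every countable set of these points is in $\mc I$. Finally, an
element of $M_\delta[g]$ has a name in $M_\alpha$ for some
$\alpha<\delta$. Pressing down on $E$ shows that every choice function
on $\mc T$ is constant on an uncountable set.
\end{proof}

\section{On \ax{FC}}

Here the forcing can be carried out without $S$-names.

\begin{proposition}\label{fc}
If PFA(S) holds, then \ax{FC} holds, and $S$ forces \ax{FC}.
\end{proposition}

\begin{proof}
The second assertion follows from the first. Sparse sets in $V[g]$ are
countable, so they belong to $V$ and are sparse there. Since $S$ is ccc,
any $\aleph_1$ of them lie in a ground model family of $\aleph_1$ sparse
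sets. A pair $C,c$ for that family still works in $V[g]$.

So fix $\mc A$ in $V$. A condition in $P$ is a tuple
$p=(\mc M_p,I_p,c_p,F_p)$ where
\begin{enumerate}
\item $(\mc M_p,I_p)$ is a frame, with $\kappa=\w_2$;
\item $c_p$ is a finite partial function from $\w_1$ to $\w$;
\item $F_p$ is a finite subset of $\mc A\times\w$.
\end{enumerate}
Put $q\le p$ if each coordinate of $q$ includes the corresponding
coordinate of $p$, and
\begin{enumerate}
\item[(4)] $A_j\subseteq\bigcup I_q$ whenever $(A,k)\in F_p$,
$j\in\dom c_q\sm\dom c_p$ and $c_q(j)=k$.
\end{enumerate}
Any condition can be extended by adding a model on top, by adding any
pair to $F_p$, or by giving any new $j$ a value not mentioned in $F_p$.

Let $G$ be a filter meeting the resulting $\aleph_1$ dense sets. Let $c$
be the union of its functions, and let $C$ be the closure of the set of
heights of its models. The intervals occurring in $G$ are open and
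contain no heights, so they miss $C$. Given $(A,k)$, take $p\in G$ with
$(A,k)\in F_p$. By (4), $A_j\cap C=\emptyset$ whenever $c(j)=k$ and
$j\notin\dom c_p$. So $C$ and $c$ are as required.

It remains to show that $P$ is proper and keeps $S$ Souslin. Let
$M^*\prec H(\chi)$ be countable and contain $S$, $\mc A$, $P$ and a
condition $p$. Let $p^+$ be obtained by adding $M_0=M^*\cap H(\w_2)$ to
$\mc M_p$. We verify $(*)$.

Work in $V[g]$, with $D$ and $r$ as in $(*)$. Let $M_0\in\dots\in M_n$
be the models of $r$ outside $M_0$, with heights
$\delta=\delta_0<\dots<\delta_n$. Put $\delta_{n+1}=\w_1$ and
$u_i=\dom c_r\cap[\delta_i,\delta_{i+1})$. Call $q\in D$ a \emph{copy}
of $r$ if
\begin{itemize}
\item each coordinate of $q$ includes the part of the corresponding
coordinate of $r$ that lies in $M_0$;
\item $\mc M_q$ consists of $\mc M_r\cap M_0$ followed by $n+1$ models,
of heights $\delta^q_0<\dots<\delta^q_n$;
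\item $\dom c_q\cap\delta_0^q=\dom c_r\cap\delta$.
\end{itemize}
Define $u^q_i$ from $q$ as $u_i$ was defined from $r$. Let $Q$ be the
set of tuples $((\delta^q_i,u^q_i))_{i\le n}$ arising from copies. Then
$Q\in M_0[g]$. Call a set of pairs small if its first coordinates are
bounded in $\w_1$. The pair $(\delta_i,u_i)$ lies in no small set
belonging to $M_i[g]$, and the earlier pairs belong to $M_i$. By
$(\dagger)$, the empty tuple is viable.

Let $\mc A_r$ be the finite set of members of $\mc A$ mentioned in
$F_r$, and put
\[
B=\{j<\delta:\delta_i\in A_j\text{ for some }i\le n\text{ and }
A\in\mc A_r\}.
\]
By sparseness, $B\cap\gamma$ is finite for every $\gamma<\delta$. If
$j\in\delta\sm B$ and $A\in\mc A_r$, then $A_j$ is closed and omits
$\delta$. So there is $h(j)<\delta$ with
$A_j\cap\delta\subseteq h(j)$ for all $A\in\mc A_r$.

We build a member of $Q\cap M^*$ one pair at a time, keeping it viable
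and keeping its second coordinates disjoint from $B$. Suppose that some
pairs have been chosen. Let $\gamma<\delta$ exceed $h(j)$ for every $j$
in their second coordinates. The set of viable continuations belongs to
$M^*[g]$ and is not small. So $M^*[g]$ contains an $\w$-sequence of
viable continuations $(\alpha_m,v_m)$ with $\alpha_m>\gamma$ and with
the sets $v_m$ pairwise disjoint. The union of the $v_m$ is bounded
below $\delta$, so only finitely many of them meet $B$. Choose as the
next pair one for which $v_m\cap B=\emptyset$.

Let $q\in M^*$ be a copy giving the finished tuple. The coordinatewise
union of $q$ and $r$ is a condition. Consider $A\in\mc A_r$ and
$j\in\dom c_q\sm\dom c_r$, say $j\in u^q_i$. We check that $A_j$
contains no height of this union. The heights up to $\delta_i^q$ are at
most $j$, while $A_j$ lies above $j$. The later heights of $q$ lie
between $h(j)$ and $\delta$. The heights $\delta_0,\dots,\delta_n$ are
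excluded because $j\notin B$.

Since $A_j$ is compact, it can be covered by finitely many intervals
$(a,b]$ containing none of these heights. Add such intervals for all the
finitely many pairs $A,j$. The resulting condition extends $r$. It also
extends $q$. Indeed, if $(A,k)\in F_q$, then $A$ is a countable member
of $M^*$, so $A_j=\emptyset$ for $j\ge\delta$; and every
$j\in\dom c_r\sm\dom c_q$ is at least $\delta$. This proves $(*)$, and
Lemma~\ref{crit} finishes the proof.
\end{proof}

\section{On the consistency of \ax{SA}}

\begin{theorem}\label{SAcon}
MM(S)[S] implies \ax{SA}.
\end{theorem}

\begin{proof}
Dow and Tall proved that MM(S)[S] implies \ax{LCN} \cite{DT18}. The
weaker hypothesis PFA(S)[S] implies \ax{\Sigma^-} \cite{FTT}, \ax{PPI}
\cite{DT19} and \ax{PID} (\cite{ToS}; see also \cite[\S3]{DT18}).
Propositions \ref{spid} and \ref{fc} give the other two statements.
\end{proof}

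Theorem~\ref{main} follows from Theorems \ref{SAthm} and \ref{SAcon}.
Miyamoto proved that MM(S) is consistent if a supercompact cardinal is
(\cite{Mi02}; see \cite[\S3]{DT18}), and this gives Theorem~\ref{con}.
In view of \cite{Nyikos99}, the existence of a locally compact
hereditarily normal Dowker space is thus independent of ZFC, relative to
a supercompact cardinal.

Three questions are left open by this proof. First, the manifold theorem
of \cite{DT19} needs no large cardinal, and we do not know whether
Theorem~\ref{con} needs one. Second, we do not know whether
``collectionwise Hausdorff'' can be improved to ``collectionwise
normal'' in Theorem~\ref{main}(3). By part (1), only discrete families
of size $\aleph_1$ are at issue. Third, hereditary normality is used
throughout our analysis of rays. So the proof does not decide whether
ZFC provides a locally compact Dowker space, or a Dowker manifold.

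\end{document}
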